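\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\op}{\operatorname}
\newcommand{\br}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\RFM}{\op{RF}\M}
\newcommand{\RFPM}{\op{RF}_+\M}
\newcommand{\hull}{\op{hull}}
\newcommand{\BR}{\mathsf m^{\op{BR}}}
\newcommand{\mS}{\mathscr S}
\newcommand{\T}{\mathsf T}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Distribution of unipotent orbits]{Distribution of unipotent orbits and failure of measure rigidity for hyperbolic manifolds with Fuchsian ends}
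\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a convex cocompact hyperbolic $d$-manifold with Fuchsian ends. Lee and Oh classified the orbit closures of unipotent flows on its frame bundle. We give a quantitative form of their theorem, and show that its measure-theoretic form is false:
\begin{enumerate}
\item a $k$-dimensional unipotent orbit in the non-wandering set spends time at least $cT^{k-1+\kappa}$, within radius $T$, in each open set meeting its closure, where $\kappa=\kappa(\M)>0$;
\item a geodesic plane of dimension at least $3$ meeting the core visits each open set meeting its closure with positive frequency relative to the core;
\item for every $d\ge 3$ there is an $\M$ on which every non-trivial, non-horospherical connected unipotent subgroup preserves an ergodic Radon measure that has the same support as the Burger--Roblin measure but is singular to it.
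\end{enumerate}
The last result answers a question of Lee and Oh in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a unipotent flow on a homogeneous space of finite volume, Ratner proved three rigidity theorems (\cite{Ra1}, \cite{Ra2}): orbit closures are homogeneous, ergodic invariant probability measures are homogeneous, and each orbit is equidistributed in its closure. The first was carried over to hyperbolic manifolds with Fuchsian ends by McMullen, Mohammadi and Oh in dimension $3$ (\cite{MMO1}, \cite{MMO2}), and by Lee and Oh in all dimensions \cite{LO}. In this paper we study how an orbit is distributed in its closure, and we show that the other two theorems do not carry over.

\subsection*{Manifolds with Fuchsian ends}
Let $d\ge 3$, $G=\op{SO}^\circ(d,1)$, and let $\M=\Ga\ba\bH^d$ be an oriented convex cocompact hyperbolic manifold with limit set $\La$ and critical exponent $\delta$. We always assume that $\M$ has \emph{Fuchsian ends}: its core $\Ga\ba\hull\La$ has non-empty interior and non-empty totally geodesic boundary.

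Let $A=\{a_s\}$ be the frame flow on $\Ga\ba G$, and let $N=\{n_t:t\in\br^{d-1}\}$ be the horospherical subgroup it contracts. Writing $g^\pm$ for the endpoints of the geodesic of a frame $g$, we set
$$\RFM=\{[g]:g^\pm\in\La\},\qquad \RFPM=\{[g]:g^+\in\La\}.$$
The second set is exhausted by the compact sets
$$K_r=\RFM\cdot\{n_t:|t|\le r\}.$$
We identify a connected closed subgroup $U<N$ with a subspace of $\br^{d-1}$. Closed balls in $U$ are denoted by $B(t,r)$ and $B(r)=B(0,r)$, and Lebesgue measure on $U$ by $|\cdot|$. If $\dim U=k\ge1$, then $H(U)\simeq\op{SO}^\circ(k+1,1)$ is the smallest simple subgroup containing $AU$.

\begin{theorem}[Lee--Oh {\cite[Theorems 1.2 and 13.1]{LO}}]\label{LO}
Let $U<N$ be a non-trivial connected closed subgroup.
\begin{enumerate}
\item If $x\in\RFM$, then $\overline{xH(U)}=xL\cap(\RFPM\cdot H(U))$.
\item If $x\in\RFPM$, then $\overline{xU}=xL\cap\RFPM$.
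\end{enumerate}
In each case $xL$ is a closed orbit of a group $L=vH(\widehat U)Cv^{-1}$, where $U<\widehat U<N$, $C$ is compact and centralizes $H(\widehat U)$, and $v\in N$, with $v=e$ in {\rm(1)}. The group $\widehat U=L\cap N$ acts minimally on $xL\cap\RFPM$.
\end{theorem}

\subsection*{Visits to open sets}
Our first theorem strengthens Theorem \ref{LO}(2), with no further hypothesis on $\M$, $U$ or $x$.

\begin{theorem}\label{visits}
There exists $\kappa=\kappa(\M)>0$ with the following property. Let $U<N$ be a connected closed subgroup of dimension $k\ge 1$, let $x\in\RFPM$, and let $O\subset\Ga\ba G$ be an open set meeting $\overline{xU}$. Given $\e>0$ and a compact set $K\subset\Ga\ba G$, there is $c>0$ such that
$$|\{t\in B(t_0,\e T):xn_t\in O\}|\ge c\,T^{k-1+\kappa}$$
for all sufficiently large $T$ and all $t_0\in B(T)$ with $xn_{t_0}\in K$.
\end{theorem}

One may always take $t_0=0$ and $\e=1$. Taking instead $k=1$, $t_0=T$ and $\e=1/2$ gives the following; for surfaces, compare \cite{Sc}.

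\begin{cor}
Let $\{u_t\}<N$ be a one-parameter subgroup and $x\in\RFPM$. Either $xu_t\to\infty$ as $t\to+\infty$, or the half-orbit $\{xu_t:t\ge0\}$ has the same closure as the whole orbit.
\end{cor}

For planes of dimension at least $3$, we obtain a lower bound which is optimal up to a constant when $O$ lies in the core. Let $\pi$ denote the projections of $\bH^d$ and of $\Ga\ba G$ to $\M$.

\begin{theorem}\label{planes}
Let $P\subset\bH^d$ be a geodesic plane of dimension at least $3$ meeting $\hull\La$, and let $P(R)$ be the ball of radius $R$ in $P$ about a fixed point. For every open set $O\subset\M$ meeting $\overline{\pi(P)}$,
$$\liminf_{R\to\infty}\frac{\op{vol}(P(R)\cap\pi^{-1}O)}{\op{vol}(P(R)\cap\hull\La)}>0.$$
\end{theorem}

\subsection*{Measure rigidity fails}
One would like to replace these lower bounds by equidistribution. Each orbit closure $xL\cap\RFPM$ is the support of a canonical ergodic $U$-invariant measure, the Burger--Roblin measure of $xL$; for $L=G$ we denote it by $\BR$. Lee and Oh asked whether, up to scaling, these are the only ergodic $U$-invariant Radon measures on $\RFPM$ \cite[Remark 1.11]{LO}. For $U=N$ this is a theorem of Burger, Roblin and Winter (\cite{Bu}, \cite{Ro}, \cite{Wi}). We show that the answer is negative for every other $U$, in every dimension.

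\begin{theorem}\label{exotic}
For every $d\ge3$ there exists $\eta>0$ with the following property. For each $0<\e<\eta$ there is a convex cocompact hyperbolic $d$-manifold $\M$ with Fuchsian ends and $\delta\le d-1-\eta$, such that every connected closed subgroup $\{e\}\ne U\lneq N$ preserves an ergodic Radon measure $\mu$ satisfying:
\begin{enumerate}
\item $\op{supp}\mu=\RFPM$, and $\mu$-almost every $U$-orbit is dense in $\RFPM$;
\item $\mu(K_r)=O(r^{\e})$ as $r\to\infty$, whereas $\BR(K_r)=r^{d-1-\delta}\,\BR(K_1)$;
\item $\mu$ is singular to $\BR$.
\end{enumerate}
The $N$-translates of $\mu$ include a continuum of mutually singular measures with the same properties.
\end{theorem}

By the ratio ergodic theorem \cite{Ho}, the ratio averages over $B(T)$ along $\mu$-almost every orbit converge to $\mu$. So a dense unipotent orbit need not be equidistributed with respect to $\BR$.

\begin{rmk}
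\begin{enumerate}
\item The other parts of \cite[Theorem 1.2]{LO} do have measure-theoretic versions. Miller \cite{Mi} proved that ergodic $H(U)$-invariant Radon measures are homogeneous on the set of frames whose planes meet the interior of the core. Building on this work, Oh \cite{Oh} proved that the Burger--Roblin measures of distinct maximal closed planes equidistribute, under a lower bound on $\delta$ when the planes have dimension $2$ or $3$. Theorem \ref{exotic} shows that Miller's classification has no direct analogue for $U$.
\item The $U$-ergodicity of $\BR$ is due to Mohammadi--Oh \cite{MO} and Maucourant--Schapira \cite{MS}; see \cite[Theorem 12.1 and Lemma 12.3]{LO}. For $d=3$, Kim and Lee \cite{KL} extended Theorem \ref{LO}(2) to certain manifolds with cusps.
\item We do not claim that the exponent $\kappa$ is optimal, and we do not classify the $U$-invariant measures. In particular, we do not know whether $\mu$ is carried by a single non-closed orbit of a proper reductive subgroup.
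\end{enumerate}
\end{rmk}

\section{Outline of the proof}

\subsection*{Non-concentration near the singular set}
By Theorem \ref{LO}, an orbit fails to be dense only if it is parallel to a closed geodesic plane. All three theorems rest on Proposition \ref{noncon}, which says that a sufficiently spread out set of return times puts little mass near such orbits. It is a version of the linearization method of Dani and Margulis \cite{DM} for fractal sets of times, in the spirit of \cite{KLW}. The avoidance theorem of \cite{LO} finds a thick set of good return times; here we show that most of the times in a given set are good.

\subsection*{Large slices}
A typical $k$-sphere meets $\La$ in dimension at most $\delta-(d-1-k)$. Suppose that the boundary of a dense $(k+1)$-plane meets $\La$ in a larger dimension, close to $k$. We push a piece of $U$-orbit in this plane by the frame flow and, much as in Patterson's construction, take a limit along times at which the mass near the core is exceptionally large. The limit grows too slowly in the ends to contain $\BR$, and by Proposition \ref{noncon} it does not charge the singular set.

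\subsection*{Hybrids}
To produce such a plane, we start from a compact plane in an arithmetic manifold with geodesic boundary. We cut along widely spaced hypersurfaces crossing it obliquely, and attach different arithmetic pieces as in Gromov and Piatetski-Shapiro \cite{GPS}. The slice keeps dimension close to $k$, while $\delta$ stays away from $d-1$. The plane becomes dense by the angle rigidity phenomenon of Fisher, Lafont, Miller and Stover \cite{FLMS}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s:pre} contains preliminaries on closed planes and return times.
\item Section \ref{s:non} proves the non-concentration estimate.
\item Section \ref{s:vis} deduces Theorems \ref{visits} and \ref{planes}.
\item Section \ref{s:mea} constructs invariant measures from large slices.
\item Section \ref{s:hyb} constructs the manifolds and proves Theorem \ref{exotic}.
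\end{itemize}

\section{Closed planes and return times}\label{s:pre}

In this section and the next three, $U<N$ is a connected closed subgroup of dimension $k\ge1$. The symbols $\ll$ and $\asymp$ denote inequality and equality up to positive multiplicative constants.

\subsection*{The linear model}
Let $V=\br e_+\oplus\br^{d-1}\oplus\br e_-$, where $e_\pm$ are null vectors orthogonal to the Euclidean space $\br^{d-1}$ and $\langle e_+,e_-\rangle=-1/2$. We view $\bH^d$ as the sheet of $\{\langle v,v\rangle=-1\}$ containing $o=e_++e_-$. For $y\in\br^{d-1}$,
\begin{gather*}
a_se_\pm=e^{\pm s}e_\pm,\qquad a_sy=y,\\
n_te_+=e_+,\qquad n_ty=y+2\langle y,t\rangle e_+,\qquad n_te_-=e_-+t+|t|^2e_+.
\end{gather*}
Then $g^\pm=\br ge_\pm$, $a_{-s}n_ta_s=n_{e^{-s}t}$, and $n_ta_so$ is the point $(t,e^s)$ of the upper half-space. In particular
\begin{equation}\label{Kr}
K_ra_s=K_{re^{-s}},\qquad K_rn_t\subset K_{r+|t|}.
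\end{equation}
For $r'<r$, the set $K_{r'}$ lies in the interior of $K_r$ relative to $\RFPM$, since for fixed $\xi\in\La$ the solution $t$ of $(gn_t)^-=\xi$ depends continuously on $g$. The measure $\BR$ satisfies $\BR(Ya_{-s})=e^{(d-1-\delta)s}\BR(Y)$ for Borel sets $Y$ (see e.g.\ \cite[(2.4)]{Oh}), and hence
\begin{equation}\label{BRgrowth}
\BR(K_r)=r^{d-1-\delta}\,\BR(K_1).
\end{equation}

For a geodesic plane $P\subset\bH^d$, let $E_P\subset V$ be its linear span and $\op{pr}_P$ the orthogonal projection onto the Euclidean space $E_P^\perp$. Let $P_U$ be the plane with span $\br e_+\oplus U\oplus\br e_-$; the group $H(U)$ preserves this subspace and acts trivially on its orthogonal complement. For $g\in G$, define a polynomial map on $U$ by
\begin{equation}\label{poly}
p_{g,P}(t)=\op{pr}_P(gn_te_-)=p_0+p_1(t)+|t|^2p_2,
\end{equation}
where $p_0=\op{pr}_P(ge_-)$, $p_1=\op{pr}_P\circ g|_U$ and $p_2=\op{pr}_P(ge_+)$. Put $\rho(g,P)=\max(|p_0|,\|p_1\|,|p_2|)$. Then $\rho(\gamma g,\gamma P)=\rho(g,P)$ for $\gamma\in G$, and with $p=p_{g,P}$,
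\begin{equation}\label{rho}
\rho(gn_ta_{\log r},P)=\max\big(r^{-1}|p(t)|,\|Dp(t)\|,r|p_2|\big)\asymp r^{-1}\sup_{B(t,r)}|p|.
\end{equation}

\subsection*{The singular set}
We call $P$ a \emph{closed plane} if $\dim P\ge2$, $\partial P$ meets $\La$, and the family $\Ga P$ is locally finite. There are countably many closed planes \cite[Corollary 5.8 and Remark 5.9]{LO}. If $[g]L$ is a closed orbit as in Theorem \ref{LO}, then $gvP_{\widehat U}$ is a closed plane \cite[Proposition 3.9]{LO}.

Since $\sinh d(go,P)=|\op{pr}_P(go)|\le2\rho(g,P)$, local finiteness gives, for every closed plane $P$, compact set $K$ and $C>0$,
\begin{equation}\label{finite}
\sup_{[g]\in K}\#\{P'\in\Ga P:\rho(g,P')\le C\}<\infty.
\end{equation}
Set
$$\mS(P)=\{[g]:p_{g,P'}\text{ is constant for some }P'\in\Ga P\},$$
and let $\mS_m$ be the union of the sets $\mS(P)$ over closed planes of dimension less than $m$. Note that $p_{g,P}$ is constant if and only if $g(\br e_+\oplus U)\subset E_P$, and vanishes identically if and only if $gP_U\subset P$.

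\begin{lemma}\label{generic}
Let $x=[g]$ and $L$ be as in Theorem \ref{LO}{\rm(1)} or {\rm(2)}. Put $Y=xL\cap\RFPM$ and $m=\dim\widehat U+1$.
\begin{enumerate}
\item If $z\in Y-\mS_m$, then $\overline{zU}=Y$. If $z\in\RFPM-\mS_d$, then $\overline{zU}=\RFPM$.
\item Let $P$ be a closed plane with $\dim P<m$. Then $p_{g,P}$ is non-zero in the case of Theorem \ref{LO}{\rm(1)}, and non-constant in the case of Theorem \ref{LO}{\rm(2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Baire's theorem, a connected Lie subgroup covered by countably many cosets of a closed subgroup is contained in that subgroup. We use this twice.

(1) Write $\overline{zU}=zL_1\cap\RFPM$ as in Theorem \ref{LO}(2), and let $U_1=L_1\cap N$. As $N$ preserves $\br e_+\oplus U$, we have $z\in\mS(P_1)$, where $P_1$ is the closed plane of dimension $\dim U_1+1$ attached to $zL_1$. If $z\notin\mS_d$, this forces $L_1=G$. If $z\in Y-\mS_m$, it gives $\dim U_1\ge\dim\widehat U$. On the other hand $zU_1\subset zL$, so $U_1\subset L\cap N$. Thus $U_1=\widehat U$, and $\overline{zU}\supset\overline{z\widehat U}=Y$.

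(2) Otherwise $gH(U)g^{-1}$, respectively $gUg^{-1}$, fixes $E_P^\perp$ pointwise, and so lies in the stabilizer $G_P$ of $P$. The closed set $\Ga\ba\Ga G_Pg$ then contains $x\widehat U$, so $g\widehat Ug^{-1}\subset G_P$. But a connected unipotent subgroup of $G_P$ has dimension at most $\dim P-1<\dim\widehat U$.
\end{proof}

\subsection*{Branching of return times}
For $y=[g]\in\RFM$, let
$$\T(y)=\{t\in U:yn_t\in\RFM\}.$$
The map $t\mapsto(gn_t)^-$ identifies $\T(y)$ with $(\La\cap\partial(gP_U))-\{g^+\}$. For $t\in\T(y)$ we have $\T(yn_ta_s)=e^{-s}(\T(y)-t)$.

Let $0<\lambda\le1/4$ and $b\in\mathbb N$. We say that $\Xi\subset\br^k$ is \emph{$(\lambda,b)$-branching} if for all $z\in\Xi$ and $r>0$, the set $\Xi\cap B(z,r/2)$ contains $b$ points which are $3\lambda r$-separated. Applying this at the scales $r,\lambda r,\lambda^2r,\dots$ produces a \emph{tree of size $r$} rooted at $z$. The descendants of a point of generation $i$ stay within $\frac23\lambda^ir$ of it. Therefore the $b^i$ points of generation $i$ are $\lambda^ir$-separated, and this separation persists for a family of trees whose roots are $3r$-separated. In particular, the upper box dimension satisfies
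\begin{equation}\label{box}
\overline{\dim}_B(\Xi\cap B(z,r))\ge\log b/\log\lambda^{-1}.
\end{equation}

\begin{lemma}\label{branch}
There exist $0<\kappa<1$ and $0<\lambda\le 1/4$, depending only on $\M$, such that $\T(y)$ is $(\lambda,\lambda^{-(k-1+\kappa)})$-branching for all $U$ and all $y\in\RFM$.
\end{lemma}

\begin{proof}
It suffices to treat $z=0$ and $r=1$. By \cite[Proposition 4.11]{LO}, there is $c_0=c_0(\M)>1$ such that for any $z\in\T(y)$ and $\ell>0$, every line in $U$ through $z$ contains a point of $\T(y)$ at distance between $\ell/c_0$ and $\ell$ from $z$. Iterate this along a fixed line, dividing $\ell$ by $8c_0$ at each step. The number of points doubles each time. So for small $h$, the line contains $\gg h^{-\kappa_0}$ points of $\T(y)\cap B(z,1/(8c_0))$ which are $h$-separated, where $\kappa_0=\log2/\log(8c_0)$.

Choose $\gg h^{-(k-1)}$ lines through $0$ with mutual angles at least $h$. On each, choose $z\in\T(y)$ with $1/(4c_0)\le|z|\le1/4$ and apply the previous paragraph. All the points obtained have norm between $1/(8c_0)$ and $1/2$. They thus form a $ch$-separated set of cardinality $\gg h^{-(k-1+\kappa_0)}$, for some $c>0$. Take a rational $\kappa\in(0,\kappa_0)$, a small $\lambda$ such that $\lambda^{-1}$ and $\lambda^{-\kappa}$ are integers, and $h=3\lambda/c$.
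\end{proof}

We fix this $\kappa$ and write $\beta_0=k-1+\kappa$.

\section{Non-concentration near the singular set}\label{s:non}

In this section we fix exponents $\alpha,\beta$ with
\begin{equation}\label{exps}
k-1<\alpha\le k,\qquad \max(k-1,\alpha/2)<\beta\le\alpha.
\end{equation}
We may then choose $\tau$ with $\alpha-\beta<\tau<\min(\alpha-k+1,\alpha/2)$.

\begin{lemma}\label{sublevel}
Let $\Theta\subset U$ be a Borel set with $|\Theta\cap B(t,r)|\le Cr^\alpha$ for all $t\in U$ and $r\ge1$. Let $B$ be a ball of radius $r\ge1$, and let $p$ be a polynomial map of the form \eqref{poly} with $\sup_B|p|\ge\omega$, where $0<\omega\le r$. Then for $D\ge1$,
$$|\{t\in\Theta\cap B:|p(t)|\le D\}|\ll Cr^\alpha(D/\omega)^\tau,$$
with an implied constant depending only on $d,\alpha,\tau$.
\end{lemma}

\begin{proof}
Rescale $B$ to the unit ball, and replace $p$ by a multiple of a suitable coordinate. We are reduced to estimating the set $S=\{t\in B(1):|p(t)|\le\zeta\}$, where $p$ is real valued, $\sup_{B(1)}|p|=1$, and $\zeta=D/\omega\ge1/r$. After rescaling, a ball of radius $\theta\gg\zeta$ carries mass $\ll Cr^\alpha\theta^\alpha$. We may assume that $\zeta$ is small.

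Split $S$ into the part $S_0$ where $|\nabla p|\le\sqrt\zeta$ and the parts $S_h$ where $h<|\nabla p|\le2h$, with $h=2^i\sqrt\zeta\ll1$, $i\ge0$. If $p$ and $\nabla p$ are both small at a point of $B(1)$, then $|p_2|\gg1$ by Taylor's formula. As $\nabla p(t)-\nabla p(t')=2p_2(t-t')$, it follows that $\op{diam}S_0\ll\sqrt\zeta$ and $\op{diam}S_h\ll h$; the latter is trivial when $h$ is not small.

Moreover, $S_h$ lies within $2\zeta/h$ of a sphere or a hyperplane. This is clear if $p_2=0$. Otherwise $p(t)=p_2|t-t_*|^2+\text{const}$. If two points of $S_h$ are at distances $r_1,r_2$ from $t_*$, then $|p_2|(r_1+r_2)\ge h$ and $|p_2||r_1^2-r_2^2|\le2\zeta$, so $|r_1-r_2|\le2\zeta/h$.

Hence $S_h$ is covered by $\ll(h^2/\zeta)^{k-1}$ balls of radius $\zeta/h\gg\zeta$. The mass of $S$, divided by $Cr^\alpha$, is therefore
$$\ll\zeta^{\alpha/2}+\sum_h(h^2/\zeta)^{k-1}(\zeta/h)^\alpha\ll(\zeta^{\alpha/2}+\zeta^{\alpha-k+1})\log\zeta^{-1}\ll\zeta^\tau,$$
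because the summand is monotone in $h$.
\end{proof}

Consider points $x_j=[g_j]$, numbers $T_j\to\infty$, and Borel sets $\Theta_j\subset B(T_j)$ of positive measure. We say that $(x_j,\Theta_j)$ is \emph{$(\alpha,\beta)$-spread} if there are constants $r_0,C$ such that for all $j$:
\begin{itemize}
\item[(a)] $x_jn_t\in K_{r_0}$ for all $t\in\Theta_j$;
\item[(b)] $|\Theta_j\cap B(t,r)|\le Cr^\alpha$ for all $t\in U$ and $r\ge1$;
\item[(c)] for $1\le r\le T_j$, the set $\Theta_j$ is covered by at most $Cr^{-\beta}|\Theta_j|$ balls of radius $r$.
\end{itemize}
Let $\nu_j$ be the image of normalized Lebesgue measure on $\Theta_j$ under $t\mapsto x_jn_t$.

\begin{prop}\label{noncon}
Let $(x_j,\Theta_j)$ be $(\alpha,\beta)$-spread, let $P$ be a closed plane, and put
$$\omega_j=\inf_{P'\in\Ga P}\ \sup_{B(T_j)}|p_{g_j,P'}|.$$
Suppose that either $\alpha=\beta$ and $\omega_j\to\infty$, or $\omega_j\gg T_j$. Then every weak limit $\nu$ of $(\nu_j)$ is a probability measure with $\nu(\mS(P))=0$.
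\end{prop}

\begin{proof}
By (a), no mass escapes. For $D\ge1$ and $0<\e<1/(2D)$, let $\mathcal N(D,\e)$ be the open set of all $[g]$ such that, for some $P'\in\Ga P$, the coefficients of $p_{g,P'}$ satisfy
$$|p_0|<D,\qquad\|p_1\|<\e,\qquad|p_2|<\e.$$
Since $\mS(P)\subset\bigcup_{D\in\mathbb N}\bigcap_\e\mathcal N(D,\e)$, it is enough to show, for fixed $D$, that
\begin{equation}\label{goal}
\limsup_{j\to\infty}\nu_j(\mathcal N(D,\e))\ll\e^{\tau-\alpha+\beta}.
\end{equation}
The implied constants below are independent of $j$ and $\e$.

Assume $T_j\ge1/\e$. Let $t\in\Theta_j$ with $x_jn_t\in\mathcal N(D,\e)$, and let $P'$ be a plane witnessing this for $g_jn_t$. Write $p=p_{g_j,P'}$ and $\rho_r=\rho(g_jn_ta_{\log r},P')$. Then $|p(t)|<D$, and by \eqref{rho}, $\rho_r\le1$ for $D\le r\le1/\e$. Let $r$ be the largest of the numbers $2^{-i}T_j$, $i\ge0$, with $\rho_r\le1$, and call it the scale of $(t,P')$. We have $r\ge1/(2\e)$. If $r<T_j$, then $\rho_r\ge\rho_{2r}/2>1/2$.

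Fix a scale $r<T_j$. By (c), we can cover $\Theta_j$ by $\ll r^{-\beta}|\Theta_j|$ balls $B=B(t_0,2r)$ with $t_0\in\Theta_j$. If $t\in B$ and $(t,P')$ has scale $r$, then
$$r\,\rho(g_jn_{t_0}a_{\log r},P')\asymp\sup_B|p|\asymp\sup_{B(t,r)}|p|\asymp r\rho_r\asymp r.$$
Since $x_jn_{t_0}a_{\log r}\in K_{r_0}$, \eqref{finite} shows that only boundedly many $P'$ occur for each $B$. By Lemma \ref{sublevel}, each accounts for a set of $t$ of measure $\ll r^{\alpha-\tau}$. So the scales $r<T_j$ contribute
$$\ll\sum_{r\ge1/(2\e)}r^{\alpha-\beta-\tau}\ll\e^{\tau-\alpha+\beta}$$
to $\nu_j(\mathcal N(D,\e))$.

For the scale $r=T_j$, use a single ball $B(t_0,2T_j)\supset B(T_j)$ with $t_0\in\Theta_j$. As $\rho_r\le1$, again only boundedly many $P'$ occur. Condition (c) gives $|\Theta_j|\gg T_j^\beta$. By Lemma \ref{sublevel}, the contribution is therefore $\ll T_j^{\alpha-\beta}\min(\omega_j,T_j)^{-\tau}$, which tends to $0$ under either hypothesis. This proves \eqref{goal}.
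\end{proof}

\begin{cor}\label{hit}
Let $Y$ and $m$ be as in Lemma \ref{generic}, and let $x_j\in Y$. Suppose that the hypotheses of Proposition \ref{noncon} hold for every closed plane of dimension less than $m$. If $O$ is an open set meeting $Y$, then there is $u\in U$ such that, along a subsequence,
$$|\{t\in\Theta_j:x_jn_{t+u}\in O\}|\gg|\Theta_j|.$$
\end{cor}

\begin{proof}
Pass to a subsequence along which $\nu_j\to\nu$. Then $\nu(\mS_m)=0$, so there is $z\in\op{supp}\nu-\mS_m$. By Lemma \ref{generic}(1), $zn_u\in O$ for some $u\in U$. Hence $\liminf\nu_j(On_{-u})\ge\nu(On_{-u})>0$.
\end{proof}

\section{Visits to open sets: proofs of Theorems \ref{visits} and \ref{planes}}\label{s:vis}

\subsection*{Proof of Theorem \ref{visits}}
Let $x=[g]$, $Y=\overline{xU}$, and let $m$ be as in Lemma \ref{generic}. If the theorem fails, there are $T_j\to\infty$ and $t_j\in B(T_j)$ such that $x_j:=xn_{t_j}\in K$ and
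\begin{equation}\label{few}
|\{t\in B(\e T_j):x_jn_t\in O\}|=o(T_j^{\beta_0}).
\end{equation}
Write $x_j=y_jn_{v_j}$ with $y_j\in\RFM$ and $v_j\in\br^{d-1}$ bounded. By Lemma \ref{branch}, $\T(y_j)$ contains a tree of size $r_j=\e T_j/2$ rooted at $0$, in which each point has $b=\lambda^{-\beta_0}$ children. Let $\ell$ be the last generation with $\lambda^\ell r_j\ge1$, and let $\Theta_j$ be the union of the unit balls about the points of that generation. For large $j$, $\Theta_j\subset B(r_j)$ and $|\Theta_j|\asymp r_j^{\beta_0}$.

For $i\le\ell$, the set $\Theta_j$ is a union of $b^i$ pieces of measure $\asymp(\lambda^ir_j)^{\beta_0}$, each lying within $2\lambda^ir_j$ of its ancestor in generation $i$. These ancestors are $\lambda^ir_j$-separated. Thus (b) and (c) hold with $\alpha=\beta=\beta_0$ and with $r_j$ in place of $T_j$. Condition (a) holds because $x_jn_t=y_jn_tn_{v_j}$.

Let $P$ be a closed plane with $\dim P<m$. Since $|t_j|\le T_j\asymp r_j$,
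$$\omega_j=\inf_{P'\in\Ga P}\sup_{B(t_j,r_j)}|p_{g,P'}|\gg\inf_{P'\in\Ga P}\sup_{B(T_j)}|p_{g,P'}|.$$
The right side tends to infinity. Indeed, if it were bounded along a subsequence, \eqref{finite} would give a single $P'$ for which $p_{g,P'}$ is bounded on $U$, contrary to Lemma \ref{generic}(2). So Corollary \ref{hit} applies. As $\Theta_j+u\subset B(\e T_j)$ for large $j$, it contradicts \eqref{few}. \qed

\subsection*{Proof of Theorem \ref{planes}}
Since $P$ meets $\hull\La$, its boundary contains at least two points of $\La$ \cite[Section 4]{LO}. So we can write $P=gP_U$ with $y=[g]\in\RFM$ and $k=\dim U\ge2$. We use upper half-space coordinates $(t,h)\mapsto gn_ta_{\log h}o$ on $P$; the volume element is $h^{-k-1}dt\,dh$.

Let $w\in H(U)$ fix $o$ and interchange $e_+$ and $e_-$. The sets $\T(y)\cap B(1)$ and $\T(yw)\cap B(1)$ parametrize the parts of $\La\cap\partial P$ in two complementary closed hemispheres. Both parametrizations are bi-Lipschitz on bounded sets for the visual metric at $go$. Let $\Phi(h)$ be the largest size of an $h$-separated subset of $\La\cap\partial P$ in this metric. Then $\Phi(h/2)\ll\Phi(h)$. At least half of any separated set lies in one hemisphere, and growing trees from these points gives
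\begin{equation}\label{Phi}
\Phi(h')\gg(h/h')^{\beta_0}\Phi(h)\qquad(0<h'\le h\le1).
\end{equation}
We will show that the denominator in the theorem is $\ll\Phi(e^{-R})$, and the numerator is $\gg\Phi(e^{-R})$ for large $R$. These statements are unaffected by a bounded change of $R$, so we may center the balls at $go$.

If $(t,h)\in\hull\La$, then $B(t,2h)$ meets $\T(y)$. Otherwise this ball would lie in one component of $\mathbb S^{d-1}-\La$, which is a round ball, and $(t,h)$ would lie in the open half-space over that component. By \eqref{Phi}, the part of $P(R)\cap\hull\La$ in $\{|t|^2+h^2\le1\}$ thus has volume
$$\ll\int_{e^{-R}}^1\Phi(h)\,\frac{dh}{h}\ll\Phi(e^{-R}).$$
The other half of $P$ is treated using $yw$.

Now suppose that the numerator is $o(\Phi(e^{-R_j}))$ for some $R_j\to\infty$. Put $s_j=R_j-4$, $x_j=ya_{-s_j}$ and $T_j=2e^{s_j}$. Let $\Theta_j$ be the $1$-neighborhood of $e^{s_j}(\T(y)\cap B(1))$. After passing to a subsequence and possibly replacing $y$ by $yw$, we have $|\Theta_j|\asymp\Phi(e^{-R_j})$. By \eqref{Phi}, $(x_j,\Theta_j)$ is $(k,\beta_0)$-spread. Condition \eqref{exps} holds because $k\ge2$.

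Let $L$, $Y$ and $m$ be associated with $\overline{yH(U)}$ as in Lemma \ref{generic}. For a closed plane $P_1$ of dimension less than $m$, Lemma \ref{generic}(2), \eqref{rho} and \eqref{finite} give
$$\omega_j\asymp T_j\inf_{P'\in\Ga P_1}\rho(g,P')\gg T_j.$$
Since $\overline{\pi(P)}\subset\pi(yL)=\pi(y\widehat UA)\subset\pi(Y)$, there are an open set $O'\subset\Ga\ba G$ meeting $Y$ and $0<\sigma_0<1$ with $\pi(O'a_\sigma)\subset O$ for $|\sigma|\le\sigma_0$. Apply Corollary \ref{hit} to $O'$. The points
$$(e^{-s_j}(t+u),e^{\sigma-s_j}),\qquad t\in\Theta_j,\quad x_jn_{t+u}\in O',\quad|\sigma|\le\sigma_0,$$
lie in $P(R_j)\cap\pi^{-1}O$ for large $j$. Along a subsequence they fill a volume $\gg|\Theta_j|$, which is a contradiction. \qed

\section{Large slices and invariant measures}\label{s:mea}

In this section we show that a dense plane with a large slice of $\La$ gives rise to a slowly growing invariant measure.

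\begin{theorem}\label{criterion}
Let $y=[g]\in\RFM$, and suppose that $gP_U$ is contained in no closed plane other than $\bH^d$. Suppose that
$$\overline{\dim}_B(\T(y)\cap B(1/2))>\beta_1>\max(k-1,1/2).$$
Then there is an ergodic $U$-invariant Radon measure $\mu$ with support $\RFPM$ such that $\mu(\mS_d)=0$ and $\mu(K_r)\ll r^{k-\beta_1}$ for $r\ge2$.
\end{theorem}

\begin{proof}
Fix $\beta$ strictly between $\beta_1$ and the above box dimension, and put
$$Z(s)=|\{t\in B(e^s):ya_{-s}n_t\in K_2\}|.$$
For $s\ge1$, the set being measured contains the $1$-neighborhood of $e^s(\T(y)\cap B(1/2))$. Hence the locally bounded function $e^{-\beta s}Z(s)$ is unbounded on $[0,\infty)$. We can therefore choose $s_j\to\infty$ such that
\begin{equation}\label{record}
Z(s_j-\sigma)\le2e^{-\beta\sigma}Z(s_j)\qquad(0\le\sigma\le s_j).
\end{equation}
Let $T_j=e^{s_j}$, $x_j=ya_{-s_j}$, and $\Theta_j(r)=\{t\in B(T_j):x_jn_t\in K_r\}$. By \eqref{Kr}, $|\Theta_j(2e^\sigma)|=e^{k\sigma}Z(s_j-\sigma)$ for $0\le\sigma\le s_j$, and $\Theta_j(2T_j)=B(T_j)$. So \eqref{record} yields
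\begin{equation}\label{growth}
|\Theta_j(r)|\ll r^{k-\beta}Z(s_j)\quad\text{for all }r\ge2,\qquad Z(s_j)\gg T_j^\beta.
\end{equation}

\noindent{\bf Step 1: an invariant limit.}
Let $\mu_j$ be the image of $Z(s_j)^{-1}dt|_{B(T_j)}$ under $t\mapsto x_jn_t$. Then $\mu_j(K_2)=1$ and $\mu_j(K_r)\ll r^{k-\beta}$. A subsequence converges to a non-zero Radon measure $\mu_\infty$ on $\RFPM$ with $\mu_\infty(K_r)\ll r^{k-\beta}$ for $r\ge 2$. Translating $\mu_j$ by a fixed element of $U$ changes it by $\ll T_j^{k-1}/Z(s_j)\ll T_j^{k-1-\beta}$ in total variation. Hence $\mu_\infty$ is $U$-invariant.

\noindent{\bf Step 2: the singular set is null.}
Fix $r_0\ge2$. We claim that $(x_j,\Theta_j(r_0))$ is $(k,\beta)$-spread. Only (c) needs proof. For $1\le r\le T_j$, take a maximal $r$-separated subset of $\Theta_j(r_0)$. The balls of radius $r/3$ about its points are disjoint. Each meets $B(T_j)$ in a set of measure $\gg r^k$, which is contained in $\Theta_j(r_0+r)$. By \eqref{growth}, the number of points is
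$$\ll r^{-k}(r_0+r)^{k-\beta}Z(s_j)\ll r^{-\beta}|\Theta_j(r_0)|,$$
as claimed.

Let $P\ne\bH^d$ be a closed plane. By hypothesis $\rho(g,P')>0$ for all $P'\in\Ga P$, so \eqref{rho} and \eqref{finite} give $\omega_j\gg T_j$. As $\beta>\max(k-1,k/2)$, Proposition \ref{noncon} applies. On the interior of $K_{r_0}$, the measure $\mu_\infty$ is a multiple of a weak limit of the corresponding $\nu_j$, so it gives no mass there to $\mS(P)$. Letting $r_0$ and $P$ vary, we get $\mu_\infty(\mS_d)=0$.

\noindent{\bf Step 3: an ergodic component.}
Write $\mu_\infty=\int\mu_\xi\,d\xi$ as an integral of non-zero ergodic $U$-invariant Radon measures \cite{GS}. Since $\beta>\beta_1$,
$$\int\sum_{i\ge1}2^{-i(k-\beta_1)}\mu_\xi(K_{2^i})\,d\xi<\infty.$$
So almost every component $\mu$ satisfies $\mu(K_r)\ll r^{k-\beta_1}$, and is carried by $\RFPM-\mS_d$. Its support is $U$-invariant and contains a point outside $\mS_d$. By Lemma \ref{generic}(1), the support is $\RFPM$.
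\end{proof}

\section{Hybrid manifolds: proof of Theorem \ref{exotic}}\label{s:hyb}

In this section we construct manifolds $\M_R$, depending on a large parameter $R$, to which Theorem \ref{criterion} applies.

\subsection*{Congruence subgroups}
Let $F=\mathbb Q(\sqrt2)$ and $\mathfrak o=\mathbb Z[\sqrt2]$, and let $z\mapsto\bar z$ be the Galois conjugation. We call the $\mathfrak o$-span $\cL$ of a basis of $V$ \emph{admissible} if $\langle\cdot,\cdot\rangle$ is $\mathfrak o$-valued on $\cL$ and the conjugate form is positive definite. It is classical that for an integer $m\ge3$,
$$\Ga_\cL(m)=\{\gamma\in G:\gamma\cL=\cL,\ (\gamma-1)\cL\subset m\cL\}$$
is then a torsion-free cocompact lattice. For a space-like vector $v$, we also write $v^\perp$ for the corresponding hyperplane of $\bH^d$. The next lemma is a standard argument going back to Millson \cite{Mil}.

\begin{lemma}\label{cong}
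Let $v,w\in\cL$ be space-like and $R>0$. If $m$ is large, then every $\gamma\in\Ga_\cL(m)$ satisfies either $d(\gamma v^\perp,w^\perp)>R$ or $\langle\gamma v,w\rangle=\langle v,w\rangle$. In the second case $d(\gamma v^\perp,w^\perp)=d(v^\perp,w^\perp)$, and $\gamma v=v$ if $v=w$.
\end{lemma}

\begin{proof}
The number $z=\langle\gamma v-v,w\rangle$ lies in $m\mathfrak o$. As the conjugate form is definite, $|\bar z|$ is bounded in terms of $v$ and $w$. If $z\ne0$, then $|z\bar z|\ge m^2$, so $|\langle\gamma v,w\rangle|$ is large and the hyperplanes are far apart. The last assertion is the equality case of the Cauchy--Schwarz inequality for the conjugate form.
\end{proof}

\subsection*{Construction of $\M_R$}
Choose an orthogonal basis $f_0,\dots,f_d$ of $V$ with $\langle f_0,f_0\rangle=-\sqrt2$ and $\langle f_i,f_i\rangle=1$ for $i\ge1$. Let $\cL_0$ be its $\mathfrak o$-span. For $1\le k\le d-2$, let $Q_k$ be the $(k+1)$-plane spanned by $f_0,\dots,f_{k+1}$. Thus $Q_1\subset\dots\subset Q_{d-2}=f_d^\perp$.

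\noindent{\bf Step 1: boundary walls.}
For $1\le i\le d-2$, put
$$s_i=f_2+f_{i+2},\qquad S_i=s_i^\perp,\qquad\cL_i=(\cL_0\cap s_i^\perp)\oplus\mathfrak o\sqrt3\,s_i.$$
Each $\cL_i$ is admissible, and each $S_i$ crosses $Q_1$. As $F\cL_i$ is dense in $V$, we can choose space-like vectors $w_i\in\cL_i$, $0\le i\le d-2$, as follows: $w_0^\perp$ is at positive distance from $Q_{d-2}$ and from all the $S_i$, and for $i\ge1$, $w_i^\perp$ is at positive distance from $S_i$.

By Lemma \ref{cong}, there is $m_0\ge3$ such that each family $\mathcal W_i=\Ga_{\cL_i}(m_0)w_i^\perp$ consists of pairwise disjoint hyperplanes, all having the property just required of $w_i^\perp$. By cocompactness there is $D_0$ such that every point of $\bH^d$ is within $D_0$ of a member of each $\mathcal W_i$. The constant $D_0$ is now fixed in terms of $d$.

\noindent{\bf Step 2: spreading the $S_i$.}
Let $R>4D_0+12$, and fix $q\in Q_1$. The elements of $\Ga_{\cL_0}(m_0)$ fixing $f_3,\dots,f_d$ act cocompactly on $Q_1$. Among them choose hyperbolic elements $h_1,\dots,h_{d-2}$ with distinct attracting fixed points, such that the repelling fixed point of $h_i$ is not on $\partial S_i$. As $n\to\infty$, the spheres $h_i^n\partial S_i$ shrink to distinct points.

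For $i\ge1$, replace $s_i,S_i,\cL_i,\mathcal W_i$ by their images under $h_i^n$. For $n$ large, the $S_i$ are more than $R$ apart, none contains $q$, and none separates $q$ from another. Since $h_i$ preserves $\cL_0$, $\mathcal W_0$ and $Q_1$, everything in Step 1 remains true except the formula for $s_i$. We still have $\langle s_i,s_i\rangle=2$, and
\begin{equation}\label{span}
V=E_{Q_1}\oplus\br s_1\oplus\dots\oplus\br s_{d-2}.
\end{equation}
The time-like vector $v_i=h_i^nf_0$ lies in $E_{Q_1}\cap\cL_0\cap\cL_i$.

\noindent{\bf Step 3: matching the stabilizers.}
Let $m$ be a large multiple of $m_0$, and put $\Ga_0=\Ga_{\cL_0}(m)$. By Lemma \ref{cong}, we may assume the following:
\begin{itemize}
\item distinct members of $\mathcal S_0=\bigcup_i\Ga_0S_i$ are more than $R$ apart, and the orbits $\Ga_0S_i$ are distinct;
\item the shortest segment from $q$ to $S_i$ meets no other member of $\mathcal S_0$;
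\item distinct $\Ga_{\cL_i}(m)$-translates of $S_i$ are more than $R$ apart;
\item an element of $\Ga_0$ or $\Ga_{\cL_i}(m)$ preserving $S_i$ fixes $s_i$.
\end{itemize}
Let $\Delta_i$ be the stabilizer of $S_i$ in $\Ga_0$. It is contained in $\Ga_{\cL_i}(m)$. So
$$\Ga_i=\Delta_i\,\Ga_{\cL_i}(2m)$$
is a subgroup of finite index in $\Ga_{\cL_i}(m)$, and it preserves $\mathcal W_i$.

The stabilizer of $S_i$ in $\Ga_i$ is again $\Delta_i$. Indeed, let $\gamma\in\Ga_{\cL_i}(2m)$ fix $s_i$. For $v\in\cL_0$, the vector $v'=2v-\langle v,s_i\rangle s_i$ lies in $\cL_0\cap s_i^\perp$. Hence $2(\gamma-1)v=(\gamma-1)v'\in2m\cL_0$. The same holds for $\gamma^{-1}$, and so $\gamma\in\Delta_i$. We put $\mathcal S_i=\Ga_iS_i$.

\noindent{\bf Step 4: gluing.}
For $0\le i\le d-2$, the family $\mathcal W_i\cup\mathcal S_i$ is $\Ga_i$-invariant and locally finite, and its members are pairwise disjoint. It cuts $\bH^d$ into closed convex chambers. For $i=0$, let $\Omega_0$ be the chamber containing $q$. No member of $\mathcal W_0$ meets the connected set $Q_1\cup S_i$, so each $S_i$ is a face of $\Omega_0$. For $i\ge1$, let $\Omega_i$ be the chamber of $\mathcal W_i\cup\mathcal S_i$ adjacent to $S_i$ on the side opposite to $\Omega_0$.

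The quotient of $\Omega_i$ by its stabilizer $\Ga_{\Omega_i}$ in $\Ga_i$ is a compact hyperbolic manifold with totally geodesic boundary. For $i\ge1$, $\Delta_i\ba S_i$ is a boundary component of both $\Ga_{\Omega_0}\ba\Omega_0$ and $\Ga_{\Omega_i}\ba\Omega_i$. Glue along these $d-2$ components by the identity. The result is a compact connected oriented hyperbolic manifold with totally geodesic boundary; the boundary is non-empty by the proof of Lemma \ref{porous} below. It is therefore the core of a manifold $\M_R=\Ga\ba\bH^d$ with Fuchsian ends.

The group $\Ga$ contains each $\Ga_{\Omega_i}$, and $\hull\La$ is tiled by the $\Ga$-translates of the $\Omega_i$. Every face of $\Omega_i$ belonging to $\mathcal W_i$ lies in the boundary of $\hull\La$.

\subsection*{Properties of $\M_R$}

\begin{lemma}\label{porous}
There is $0<\eta\le1/2$, independent of $R$, such that the critical exponent of $\M_R$ is at most $d-1-\eta$.
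\end{lemma}

\begin{proof}
Every $z\in\Omega_i$ is within $2D_0+1$ of a face of $\Omega_i$ belonging to $\mathcal W_i$. Indeed, if $z$ is more than $D_0$ away from all members of $\mathcal S_i$, then the nearest member of $\mathcal W_i$ is such a face. Otherwise, move a distance $D_0+1$ perpendicularly away from the nearest member of $\mathcal S_i$, on the side of $\Omega_i$. Either we meet a member of $\mathcal W_i$ on the way, or we arrive at a point of the first kind, since $R>3D_0+1$.

Use the upper half-space with $\infty\in\La$. For $\xi\in\La-\{\infty\}$ and $r>0$, the point $(\xi,r)$ lies in $\hull\La$. So within distance $2D_0+3$ of it there is the center of a hyperbolic unit ball contained in a complementary half-space of $\hull\La$. The vertical projection of this ball misses $\La$. It is a Euclidean ball of radius $\gg r$ at distance $\ll r$ from $\xi$, with constants depending only on $D_0$.

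Thus $\La$ is uniformly porous: there is an integer $\ell=\ell(d,D_0)$ such that whenever a cube is divided into $\ell^{d-1}$ equal subcubes, one of them misses $\La$. Hence $\dim_H\La\le\log(\ell^{d-1}-1)/\log\ell$. Finally, $\delta=\dim_H\La$ by \cite{Su}.
\end{proof}

\begin{lemma}\label{slice}
There is $C=C(d)$ such that, for large $R$ and every $U$ of dimension $1\le k\le d-2$, there exists $y=[g]\in\op{RF}\M_R$ with $gP_U=Q_k$ and
$$\overline{\dim}_B(\T(y)\cap B(1/2))\ge k-C/R.$$
\end{lemma}

\begin{proof}
No member of $\mathcal W_0$ meets $Q_k$. So $Q_k\cap\Omega_0$ is obtained from $Q_k$ by removing open half-spaces which are more than $R$ apart. Its ideal boundary lies in $\La$ and contains the two endpoints of $Q_1\cap S_1$. Choose $g$ with $gP_U=Q_k$ and with these endpoints as $g^\pm$. In the coordinates given by $g$, the ideal boundary with $g^+$ removed becomes a set $\Xi\subset\T(y)$ containing $0$. Its complement in $U$ is a disjoint union of open balls and half-spaces, which we call gaps.

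Let $\lambda=e^{-R/3}$, $z\in\Xi$ and $r>0$. Call a gap \emph{big} if it meets $B(z,r)$ and has radius at least $\lambda r$, half-spaces included. The boundary of a big gap meets $B(z,r)$, so the hyperplane over it contains a point $(z',\lambda r)$ with $|z'-z|\le2r$. This point is within $R/3+2$ of $(z,r)$. As $2(R/3+2)<R$, there is at most one big gap.

A big gap is convex and omits $z$, so it misses a half of the ball $B(z,r/4)$. Every point of this half-ball (or of the whole ball, if there is no big gap) is within $\lambda r$ of $\Xi$. Consequently $\Xi$ is $(\lambda,b)$-branching with $b\ge c\lambda^{-k}$, where $c=c(d)>0$. Now apply \eqref{box}.
\end{proof}

The next lemma is an instance of angle rigidity \cite[Theorem 4.1]{FLMS}. We give a direct proof in our setting.

\begin{lemma}\label{dense}
The only closed plane for $\M_R$ containing $Q_1$ is $\bH^d$.
\end{lemma}

\begin{proof}
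Let $P\supset Q_1$ be a closed plane. By \eqref{span}, it suffices to show that $s_i\in E_P$ for each $i\ge1$. Fix $i$, and let $j\in\{0,i\}$. We first claim that $E_P$ is spanned by vectors of $\cL_j$.

The group $\Ga_{\Omega_j}$ acts cocompactly on $\Omega_j$, and the family $\Ga_{\Omega_j}P$ is locally finite. Hence the stabilizer $\Delta$ of $P$ in $\Ga_{\Omega_j}$ acts cocompactly on $P\cap\Omega_j$. So every ideal point of $P\cap\Omega_j$ is a projective limit of vectors in $\Delta v_i\subset E_P\cap\cL_j$. Since $Q_1$ crosses $S_i$, the set $P\cap\Omega_j$ has non-empty interior in $P$, and it is bounded by disjoint complete hyperplanes of $P$. Either it is a half-space of $P$, or it has at least two boundary hyperplanes. As $\dim P\ge2$, its ideal points span $E_P$ in both cases. This proves the claim.

Put $V_0=F(\cL_0\cap s_i^\perp)$, so that $F\cL_0=V_0\oplus Fs_i$ and $F\cL_i=V_0\oplus F\sqrt3\,s_i$. Since $E_P\not\subset s_i^\perp$, the claim provides $v,v'\in V_0$ with $v+s_i\in E_P$ and $v'+\sqrt3\,s_i\in E_P$. Then $\sqrt3\,v-v'\in E_P$. By the claim for $j=0$, $E_P$ is cut out by linear forms which are $F$-valued on $F\cL_0$. As $\sqrt3\notin F$, each of these forms vanishes on $v$. Hence $v\in E_P$, and so $s_i\in E_P$.
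\end{proof}

\subsection*{Proof of Theorem \ref{exotic}}
Take $\eta$ from Lemma \ref{porous}. Given $0<\e<\eta$, let $\M=\M_R$, with $R$ so large that Lemma \ref{slice} applies and $C/R<\e$. Let $U$ have dimension $1\le k\le d-2$. By Lemmas \ref{slice} and \ref{dense}, Theorem \ref{criterion} applies with $\beta_1=k-\e$. Together with Lemma \ref{generic}(1) and \eqref{BRgrowth}, it gives an ergodic measure $\mu$ satisfying (1) and (2).

Since $\e<d-1-\delta$, the measures $\mu$ and $\BR$ are not proportional. Both are $U$-invariant and ergodic, so they are mutually singular. This is (3).

As $N$ is abelian, every $N$-translate of $\mu$ has the same properties. Let $N_\mu$ be the closed subgroup of elements of $N$ which multiply $\mu$ by a constant. If $n_t$ multiplies $\mu$ by $\chi$, then
$$\chi^\ell\mu(K_2)\le\mu(K_{2+|\ell t|})\ll(1+|\ell|)^\e\qquad\text{for all }\ell\in\mathbb Z,$$
and so $\chi=1$. Up to scaling, $\BR$ is the only $N$-invariant Radon measure on $\RFPM$ (\cite{Bu}, \cite{Ro}, \cite{Wi}), so $N_\mu\ne N$. Thus $N/N_\mu$ has the cardinality of the continuum. Distinct cosets give non-proportional, hence mutually singular, ergodic measures. \qed

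\end{document}
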